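\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\allowdisplaybreaks

\begin{document}

\title{Classification of scalar evolutionary integrable equations\\ of arbitrary order in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify integrable equations $u_t=F(u,w)$, $w_x=u_y$, which are polynomial in the derivatives and whose linearisation is dispersive and contains $w_y$. The order is not bounded, and the dispersionless limit may be linearly degenerate. In the nondegenerate case only the known third and fifth order equations occur, as conjectured by Novikov and Ferapontov. Moreover, the equivalence is an affine change of variables: no Miura-type transformations are needed. In the degenerate case, which was excluded from earlier classifications, one obtains only linear equations and the potential forms of the KP, BKP, CKP and Veselov--Novikov equations. The proof has two parts. Multi-wave resonances determine the dispersion law and the three-wave amplitude. A rigidity property of polynomial equations then shows that these data determine the equation.

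\bigskip
\noindent MSC: 35Q51, 35Q53, 37K10, 37K55.

\bigskip
\noindent Keywords: hydrodynamic reductions, higher symmetries, resonances, linear degeneracy, integrability.
\end{abstract}

\section{Introduction}

In $1+1$ dimensions, the symbolic method has led to classifications of integrable homogeneous polynomial evolution equations which are valid in all orders \cite{SW}. In $2+1$ dimensions, equations and their symmetries involve nonlocal variables \cite{MY,Wang}, and the published lists concern equations of a fixed low order. This paper deals with the class
\begin{equation}\label{eq}
u_t=F=\varphi u_x+\psi u_y+\eta w_y+\ep(\dots)+\ep^2(\dots)+\dots,\qquad w_x=u_y.
\end{equation}
The sum is finite, but of any length. The term at $\ep^j$ is a polynomial in the $x$- and $y$-derivatives of $u$ and $w$, with $j+1$ differentiations in each monomial. All coefficients are holomorphic functions of $(u,w)$ on a connected domain. Put
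$$
\lambda(m)=\varphi+\psi m+\eta m^2,\qquad V(m)=\lambda_u+m\lambda_w .
$$
The dispersionless limit $\ep=0$ is \emph{linearly degenerate} if $V\equiv0$. Using deformations of hydrodynamic reductions \cite{FM}, Ferapontov, Moro and Novikov treated order three, and Novikov and Ferapontov treated order five.

\begin{theorem}[\cite{FMN,NF}]\label{old}
An integrable equation \eqref{eq} of order three or five, with $\eta\ne0$ and $V\not\equiv0$, is equivalent to one of the following. Here $B=\beta uD_x-D_y$, and $\beta,\delta$ are constants.
\begin{align*}
&KP && u_t=uu_x+w_y+\ep^2u_{xxx},\\
&mKP,\ Gardner && u_t=(\beta w-\tfrac12\beta^2u^2+\delta u)u_x+w_y+\ep^2u_{xxx},\quad \beta\ne0,\\
&VN && u_t=(uw)_y+\ep^2u_{yyy},\\
&mVN && u_t=(uw)_y+\ep^2(u_{yy}-\tfrac34u^{-1}u_y^2)_y,\\
&(deformed)\ HD && u_t=\delta u^{-3}u_x-2wu_y+uw_y-\ep^2u^{-1}(u^{-1})_{xxx},\\
&E_1 && u_t=(\beta w+\beta^2u^2)u_x-3\beta uu_y+w_y+\ep^2(B^3u-\beta u_xB^2u),\quad\beta\ne0,\\
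&E_2 && u_t=\tfrac43\beta^2u^3u_x+(w-3\beta u^2)u_y+uw_y+\ep^2(B^3u-\beta u_xB^2u),\quad\beta\ne0,\\
&BKP,\ CKP && u_t=5(u^2+w)u_x+5uu_y-5w_y\\
&&&\qquad+5\ep^2(uu_{xxx}+u_{xxy}+cu_xu_{xx})+\ep^4u_{xxxxx},\quad c=1,\ \tfrac52,\\
&HD_5,\ E_3 && u_t=Y+5\ep^2\big[\tfrac\delta2u^{-2}(u^{-2})_{xxx}+u^{-2}u_{xxy}-3u^{-1}(u^{-2}u_xu_y)_x\big],\\
&E_4 && u_t=Y+5\ep^2\big[\tfrac\delta3u^{-1}(u^{-3})_{xxx}-\delta u^{-7}u_x^3-(u^{-1})_{xxy}\\
&&&\qquad+(u^{-3}u_xu_y)_x-\tfrac14u^{-4}u_yZ\big]+\tfrac{15}{16}\ep^4(u^{-8}Z^2)_x ,
\end{align*}
where $Y=4\delta^2u^{-5}u_x+5(3w-\delta u^{-2})u_y-5uw_y-\frac12\ep^4u^{-2}(u^{-2})_{xxxxx}$ and $Z=2uu_{xx}-3u_x^2$.
\end{theorem}

On the evidence of calculations at order seven, it was conjectured in \cite{NF} that higher orders give nothing new. Linearly degenerate limits were set aside in \cite{FMN,NF,FNR}, because the method of reductions does not apply to them. We remove both restrictions.

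Let $\Omega(k,l)$ be the symbol of the linearisation of $F$ at a constant state $(u_0,w_0)$, where $D_x\to k$ and $D_y\to l$. We call the state \emph{regular} if $\eta\neq0$ there and $\Omega$ has terms of degree at least two. In \cite{NF} an equation has order $n$ if it ends at $\ep^{n-1}$ and contains an $n$th derivative. If $n\ge2$ and $\eta\not\equiv0$, the generic state of such an equation is regular. Any one of the following three conditions may be taken as the definition of integrability.

\begin{itemize}
\item[(H)] \emph{Hydrodynamic reductions.} $V\not\equiv0$, and the one-component reductions $w=f(u)$ of the dispersionless limit deform into reductions of \eqref{eq} to all orders in $\ep$ \cite{FM,FMN}. It is enough to assume this for all $f$ whose jet of some fixed order lies in a nonempty open set.
\item[(S)] \emph{One higher symmetry.} At a regular state there is a formal quasi-local symmetry \cite{MY} whose linear symbol is not a linear combination of $k,l,\Omega$.
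\item[(L)] \emph{A Lax pair} of the kind specified in Sect.~3.
\end{itemize}

Two equations are \emph{affinely equivalent} if they are related by an invertible change
$$
\tilde x=a_1x+a_2y+a_3t,\quad \tilde y=a_4y+a_5t,\quad \tilde t=a_6t,\quad \tilde u=a_7u+a_8,\qquad a_i\in\C,
$$
where $\tilde w$ is an affine function of $u,w$ with $\tilde w_{\tilde x}=\tilde u_{\tilde y}$. Our main result is as follows.

\begin{theorem}\label{main}
Let an equation \eqref{eq} of any order have a regular state and satisfy one of {\rm(H)}, {\rm(S)}, {\rm(L)}.

{\rm(a)} If its dispersionless limit is linearly nondegenerate, it is affinely equivalent to an equation from Theorem~\ref{old}.

{\rm(b)} If its dispersionless limit is linearly degenerate, it is linear or affinely equivalent to one of
\begin{align*}
&potential\ KP && u_t=w_y+\tfrac12\ep u_x^2+\ep^2u_{xxx},\\
&potential\ VN && u_t=w_y+\ep u_yw_y+\ep^2u_{yyy},\\
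&potential\ BKP,\ CKP && u_t=-5w_y+5\ep u_xu_y+5\ep^2(u_{xxy}+\tfrac13u_x^3)\\
&&&\qquad+\ep^3(5u_xu_{xxx}+cu_{xx}^2)+\ep^4u_{xxxxx},\quad c=0,\ \tfrac{15}4.
\end{align*}
\end{theorem}

Part (a) proves the conjecture of \cite{NF}, with order understood as in that paper. The affine equivalence matters here. Formal Miura transformations change the order, so a classification modulo the Miura group would not by itself exclude, say, a seventh order polynomial form of KP. The equations in (b) are known ones, and the new statement is that there are no others. In particular, the integrable linearly degenerate systems
$$
u_t=\alpha(wu_x-uw_x)+\beta(wu_y-uw_y)+w_y,\qquad (\alpha,\beta)\ne(0,0),
$$
have no polynomial dispersive deformation with a higher symmetry.

\medskip
\noindent{\bf Remark.} We do not treat equations with $\eta\equiv0$, or equations whose higher order terms are all nonlinear in the derivatives. The proof does not use the completeness statement of Theorem~\ref{old}, and so reproves it without computer algebra. From \cite{FMN,NF} we use only the Lax pairs of the listed equations.

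\medskip
The idea that integrability forces wave amplitudes to vanish at resonances, and the parametrisation of dispersion laws by differences of points of a curve, are due to Zakharov and Schulman \cite{ZS1,ZS2}. We use them in the symbolic form of \cite{SW,MN,Wang}.

Sect.~2.1 introduces a resonance condition (Z), and Sect.~2.2 derives it from (H) and (S). Sects.~2.3 and 2.4 determine the dispersion law and the three-wave amplitude. Sects.~2.5 and 2.6 contain the rigidity argument, and Sect.~2.7 completes the classification. Sect.~3 derives (Z) from (L). Altogether, the equations of Theorem~\ref{main} are exactly those which satisfy (Z).

\section{Proof of Theorem 2}

We set $\ep=1$, fix a regular state, and expand $F$ in a Taylor series there. The degree of a rational function is the degree of its numerator minus that of its denominator. Let $n=\deg\Omega\geq2$, and let $\bar\Omega$ be the part of $\Omega$ of degree $n$. With $\xi=(k,l)$ and $m=l/k$, write
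$$
\Omega=k\Lambda(k,m),\qquad \Lambda=\lambda(m)+k^{\nu-1}\Lambda_\nu(m)+O(k^\nu),\qquad \nu\ge2,\quad \Lambda_\nu\ne0 .
$$
Both $k\Omega(k,l)$ and $\Lambda(k,m)$ are polynomials.

\subsection{Multi-wave solutions and resonances}

Let $z_i=c_i\exp(k_ix+l_iy+\Omega(\xi_i)t)$ with $c_i^2=0$. For a set $J$ of indices put $z_J=\prod_{i\in J}z_i$ and $\xi_J=(k_J,l_J)=\sum_{i\in J}\xi_i$. Throughout, $I=\{1,\dots,N\}$.

The \emph{symbol} $F_N(\xi_1,\dots,\xi_N)$ is the coefficient of $z_I$ in $F$ at $u=u_0+\sum z_i$, $w=w_0+\sum m_iz_i$. It is symmetric, and $k_1\cdots k_NF_N$ is a polynomial. Its part of degree $j$ represents faithfully the terms of $F$ with $N$ factors and $j$ differentiations. In particular, $\deg F_N$ is bounded independently of $N$. Polynomial symbols correspond to expressions free of $w$.

Equation \eqref{eq} has a unique solution $u=u_0+\sum U_Jz_J$, $w=w_0+\sum (l_J/k_J)U_Jz_J$ with $U_i=1$. It is given by
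\begin{equation}\label{rec}
\Delta_IU_I=A_I:=\sum F_r(\xi_{J_1},\dots,\xi_{J_r})U_{J_1}\cdots U_{J_r},\qquad
\Delta_I=\sum_{i\in I}\Omega(\xi_i)-\Omega(\xi_I),
\end{equation}
where the first sum runs over the partitions of $I$ into $r\ge2$ blocks. For example,
\begin{equation}\label{A3}
A_{123}=F_3+\sum_{\rm cyc}\frac{F_2(\xi_{12},\xi_3)F_2(\xi_1,\xi_2)}{\Delta_{12}} .
\end{equation}
Note that $\deg\Delta_I=n$. We call $R_I=k_1\cdots k_Nk_I\Delta_I$ the \emph{resonance polynomial}.

\begin{lemma}\label{irr}
For $N\ge3$ the polynomial $R_I$ is irreducible. The polynomial $R_{12}$ is either irreducible or a product of two non-proportional irreducible factors interchanged by $\xi_1\leftrightarrow\xi_2$.
\end{lemma}

\begin{proof}
We first show that a factor $h$ of $R_I$ with $h(0)=1$ is constant. We have
\begin{equation}\label{k1}
R_I|_{k_1=0}=(k_1\Omega(\xi_1))|_{k_1=0}\;k_2\cdots k_N(k_2+\dots+k_N)\neq0 .
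\end{equation}
Hence $h|_{k_1=0}$ depends on $l_1$ only, and likewise $h|_{k_2=0}$ depends on $l_2$ only. They agree at $k_1=k_2=0$, so $h=1+k_1k_2h_1$.

Substitute $l_i=k_im_i$ for $i\ge2$. Then $h$ divides the polynomial $X$, where $X=k_1k_I\Delta_I$ if $N\ge3$ and $X=k_1k_I\Delta_I/k_2$ if $N=2$. The leading form of $k_1k_I\Delta_I$ with respect to $\xi_1$ is
$$
-k_1^2\sum_{i\ge2}k_i(\bar\Omega_k+m_i\bar\Omega_l)(\xi_1).
$$
So the leading form of $X$ is not divisible by $k_2$. That of $h$ is divisible by $k_2$ unless $h_1=0$. Thus $h=1$.

The lowest homogeneous part of $R_I$ is $\eta k_1\cdots k_N\sum_{i<j}k_ik_j(m_i-m_j)^2$, which no $k_i$ divides in $\C[k,l]$. For $N\ge3$ the sum is a quadratic form of rank three in the $k_i$, with coprime coefficients in $\C[m]$. Hence the lowest part is irreducible, and so is $R_I$.

For $N=2$ the lowest part is $\eta(k_1l_2-k_2l_1)^2$. If $R_{12}$ is reducible, it has two factors, each beginning with a multiple of $k_1l_2-k_2l_1$. A factor preserved up to a constant by the interchange would be antisymmetric, and would vanish at $\xi_1=\xi_2$. This is impossible, since $2\Omega(\xi)\ne\Omega(2\xi)$.
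\end{proof}

We will use the following consequence repeatedly. If $X$ is symmetric, $k_1\cdots k_NX$ is a polynomial, and $X$ vanishes on a nonempty open piece of the hypersurface $R_I=0$, then
\begin{equation}\label{div}
X=k_I\Delta_I\cdot(\text{polynomial}).
\end{equation}

The denominators of $A_I$ are products of the $k_J$ and of the $R_J$ with $J\ne I$. For $N\geq3$ they are coprime to $R_I$. The resonance condition is:

\medskip
\noindent(Z) \emph{For all $N\ge3$, the function $U_I$ has no pole along $R_I=0$. Equivalently, $A_I$ vanishes on $R_I=0$.}

\medskip
\noindent It is invariant under affine equivalence, and it makes sense when $F$ is an infinite series.

\subsection{Symmetries and hydrodynamic reductions}

In (S), the symmetry is a formal series without constant term whose symbols are rational, with products of the $k_J$ and $l_J$ as denominators. This covers all expressions built with $D_x^{-1}D_y$ and $D_y^{-1}D_x$.

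\begin{lemma}
{\rm(S)} implies {\rm(Z)}.
\end{lemma}

\begin{proof}
Let $\Phi$ be the linear symbol of the symmetry. Since the flows commute, the $U_J$ also satisfy the recursion \eqref{rec} of the symmetry. So it suffices to show that $\sum\Phi(\xi_i)-\Phi(\xi_I)$ does not vanish on $R_I=0$ for $N\ge3$.

Suppose that it does. Comparing differentials, we see that $\nabla\Phi(\xi_1)-\nabla\Phi(\xi_2)$ is parallel to $\nabla\Omega(\xi_1)-\nabla\Omega(\xi_2)$ on $R_I=0$. This then holds for all $\xi_1,\xi_2$, because $R_I$ is irreducible and involves $\xi_3$. The Hessian matrix $\Omega''$ is generically invertible, since
$$
\det\Omega''=2\eta\nu(\nu-1)k^{\nu-3}\Lambda_\nu(m)+O(k^{\nu-2}).
$$
Letting $\xi_2\to\xi_1$ gives $\Phi''=c(\xi)\Omega''$. The symmetry of third derivatives and the invertibility of $\Omega''$ make $c$ constant. So $\Phi-c\Omega$ is affine, and the assumed relation kills its constant term. This contradicts (S).
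\end{proof}

\begin{lemma}
{\rm(H)} implies {\rm(Z)} at some regular state.
\end{lemma}

\begin{proof}
Choose a generic state in the open set of (H). Then $V\ne0$ as a polynomial in $m$, and $\nu$ is constant nearby. A deformed reduction consists of a series $w=W=f(u)+\dots$ in the $x$-derivatives of $u$, and of two commuting flows $u_y=K=D_xW$ and $u_t=G$, where $G$ is the restriction of $F$.

At a constant $u$, let $\theta(k)=kM(u,k)$ be the linear symbol of $K$, where $M=\mu+\sum_{r\ge1}M_rk^r$ and $\mu=f'$. The linear symbol of $G$ is $\omega(k)=k\Lambda(k,M)$. The quadratic part of the commutation condition is
$$
K_2\cdot\big(\omega(k_1)+\omega(k_2)-\omega(k_{12})\big)=G_2\cdot\big(\theta(k_1)+\theta(k_2)-\theta(k_{12})\big).
$$
Divide by $k_2$ and put $k_2=0$. Since $K_2(k,0)=\partial_u\theta$ and $G_2(k,0)=\partial_u\omega$, we get
$$
M_u\,[\Lambda-\lambda(\mu)+k\Lambda_k-(M-\mu)\Lambda_m]=(\Lambda_u+\mu\Lambda_w)(M-\mu+kM_k).
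$$
The bracket equals $-\eta(M-\mu)^2+\nu k^{\nu-1}\Lambda_\nu(\mu)+O(k^\nu)$. The coefficient of $k^r$ therefore expresses $(r+1)V(\mu)M_r$ through $\mu$, the earlier $M_j$ and their derivatives. Put $t_j=f^{(j)}(u_0)$. By induction, the $M_r$ are rational in the $t_j$, with powers of $V(t_1)$ as denominators, and
\begin{equation}\label{theta}
\theta=t_1k+t_2\frac{\Lambda_\nu(t_1)}{V(t_1)}k^\nu+\dots,\qquad
\frac{\partial\theta}{\partial t_{j+1}}=C_j\Big(\frac{\Lambda_\nu(t_1)}{V(t_1)}\Big)^jk^{1+j(\nu-1)}+\dots .
\end{equation}
Here $C_j=\prod_{i=1}^j\nu/(i(\nu-1)+1)\neq0$, and the dots are higher powers of $k$.

Let $N\ge3$. Substitute $l_i=\theta(k_i)$, and set $k_i=\tau\kappa_i$ for $i<N$ and $k_I=\tau h$. This maps $\C[k,l]$ to $\cO=\C(t,\kappa)[[\tau,h]]$. For $|J|\ge2$, the polynomial $P_J=\sum_{i\in J}k_i^\nu-k_J^\nu$ becomes $\tau^\nu$ times a unit. By \eqref{theta}, so does $\sum_{i\in J}\theta(k_i)-\theta(k_J)$. Moreover,
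$$
k_J\Delta_J=\Lambda_\nu(t_1)k_JP_J+O(\tau^{\nu+2}).
$$
So $k_J$ and $R_J$ with $J\ne I$ become units of $\cO[\tau^{-1}]$. The polynomial $R_I$ becomes such a unit times a prime element $\pi=h\cdot{\rm unit}+O(\tau)$. Write $U_I=X/(R_ID)$, where $X$ is a polynomial and $D$ is a product of the $k_J$ and $R_J$ with $J\ne I$.

For any admissible $f$ with $t_2\Lambda_\nu(t_1)V(t_1)\neq0$, the multi-wave solution of $u_y=K$ solves $u_t=G$, and hence solves \eqref{eq}. Its only denominators are the expressions $\sum_{i\in J}\theta(k_i)-\theta(k_J)$. Hence $\pi$ divides the image of $X$. This divisibility is a sequence of rational identities, each in finitely many $t_j$. It therefore holds for indeterminate $t_j$.

Thus $R_I$ and $X$ lie in the prime ideal $\mathfrak p=\ker(\C[k,l]\to\cO/\pi)$. Consider the Jacobian of the $2N$ functions $k_i,l_i$ with respect to $\kappa_1,\dots,\kappa_{N-1},h,t_1,\dots,t_N$. By \eqref{theta}, its leading term is a nonzero multiple of
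$$
\tau^Nk_1\cdots k_N\prod_{i<j}(k_i^{\nu-1}-k_j^{\nu-1}),
$$
so it is a unit of $\cO[\tau^{-1}]$. The differential of any multiple of $\pi$ is proportional to $d\pi$ modulo $\pi$. Hence the gradients in $k,l$ of the elements of $\mathfrak p$ have rank at most one modulo $\mathfrak p$. By the Jacobian criterion, $\mathfrak p$ has height at most one. So $\mathfrak p=(R_I)$, and $R_I$ divides $X$.
\end{proof}

From now on we assume only (Z).

\subsection{Classification of dispersion laws}

\begin{lemma}\label{disp}
Suppose that $F_2$ does not vanish identically on $R_{12}=0$. Then, up to affine equivalence, $\Omega$ is one of the following:
$$
\begin{array}{l|c|l|l|l}
\text{type}&n&\Omega&\gamma(p)&\mu(p)\\ \hline
KP&3&l^2/k+k^3/3&(p,\ p^2,\ 4p^3/3)&2p\\
BKP&5&l^2/k+k^2l-k^5/5&(p,\ p^3,\ 9p^5/5)&3p^2\\
VN&3&l^2/k-l^3/3&(p,\ p^{-1},\ -p^{-3}/3)&-p^{-2}
\end{array}
$$
In each case the graph of $\Omega$ is parametrised by $(k,l,\Omega)=\gamma(p)-\gamma(q)$, and $\gamma'=(1,\mu,\mu^2)$.
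\end{lemma}

\begin{proof}
By Lemma~\ref{irr}, $F_2$ vanishes on no open piece of $R_{12}=0$. As $k_2\to0$,
$$
\Delta_{12}/k_2=\lambda(m_2)-(\Omega_k+m_2\Omega_l)(\xi_1)+O(k_2).
$$
The quadratic in $m_2$ on the right has discriminant $4\eta\nu k_1^{\nu-1}\Lambda_\nu(m_1)+O(k_1^\nu)\ne0$. Its roots $\mu_\pm(\xi_1)$ thus give two sheets $m_2=\mu_\pm(\xi_1)+O(k_2)$ of the hypersurface $\Delta_{12}=0$.

Take $(\xi_1,\xi_2)$ on the $+$ sheet and $(\xi_{12},\xi_3)$ on the $-$ sheet. This family is parametrised by $\xi_1,k_2,k_3$, and $\Delta_{12}=\Delta_{123}=0$ on it. At a generic point $F_2(\xi_1,\xi_2)F_2(\xi_{12},\xi_3)\ne0$. Also $\Delta_{23}\ne0$ there, because $\mu_+\ne\mu_-$. If $\Delta_{13}$ were nonzero, then $\Delta_{12}A_{123}$ would be regular and nonzero at this point by \eqref{A3}, contrary to (Z). Hence, on the family,
$$
0=\Delta_{12}+\Delta_{13}-\Delta_{123}=k_2k_3\big(\Omega_{kk}+(\mu_++\mu_-)\Omega_{kl}+\mu_+\mu_-\Omega_{ll}+o(1)\big)
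$$
as $k_2,k_3\to0$. Put $\Theta=(\Omega-\varphi k-\psi l)/\eta$. Then $\mu_++\mu_-=\Theta_l$ and $\mu_+\mu_-=-\Theta_k$, so that
\begin{equation}\label{pde}
\Theta_{kk}+\Theta_l\Theta_{kl}-\Theta_k\Theta_{ll}=0.
\end{equation}

Let $\rho(l)/k$ be the polar part of $\Theta$, where $\rho=l^2+O(l^3)$. The coefficient of $k^{-3}$ in \eqref{pde} is $2\rho-\rho'^2+\rho\rho''$, which cannot vanish if $\deg\rho>2$. So $\Theta=l^2/k+Q$, where $Q$ is a polynomial without constant or linear terms. With $E=k\partial_k+l\partial_l$, equation \eqref{pde} becomes
$$
E(E-3)Q=k^2(Q_kQ_{ll}-Q_lQ_{kl}).
$$
Hence $Q(0,l)=cl^3$. Suppose that the leading term of $\Theta$ in $l$ is $g(k)l^j$ with $j\ge3$. The coefficient of $l^{2j-2}$ in \eqref{pde} is $jgg'$. So $g$ is a nonzero constant, and therefore $j=3$.

Thus $\Theta=cl^3+hl^2+gl+f$, where $h-1/k$, $g$ and $f$ are polynomials in $k$, and $g(0)=f(0)=0$. Equation \eqref{pde} reads
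$$
h''+2hh'=3cg',\qquad g''+2gh'=6cf',\qquad f''+gg'=2hf'.
$$

\noindent{\bf Case $c=0$.} Then $h'+h^2$ is constant, which forces $h=1/k$. The other two equations give $g=\alpha k^2$ and $f=\beta k^3-\alpha^2k^5/5$. For $\alpha=0$ this is the KP type. For $\alpha\ne0$, a shear $l\to l+{\rm const}\cdot k$ removes $\beta$ and gives the BKP type.

\smallskip
\noindent{\bf Case $c\ne0$.} Then $3cg=h'+h^2+C$. Eliminating $g$ and $f$ gives $h''''+12h'h''+4Ch''=0$. If the polynomial part of $h$ had degree at least two, the leading term of $h'h''$ could not cancel. Since $g$ has no pole, it follows that $h=1/k+3c\alpha k$. This gives $\Theta=l^2/k+c(l+\alpha k)^3$, which is the VN type.

\smallskip
Galilean transformations and scalings normalise the remaining constants. The parametrisations are checked by substitution.
\end{proof}

\subsection{The three-wave amplitude}

Let $\Omega$ be normalised as in Lemma~\ref{disp}. Let $\xi(p,q)$ denote the first two components of $\gamma(p)-\gamma(q)$, and write $\mu_p=\mu(p)$. The pairs $\xi(p,q),\xi(q,r)$ fill an open piece of $R_{12}=0$. Define
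$$
a(p,q,r)=F_2\big(\xi(p,q),\xi(q,r)\big)\not\equiv0.
$$
Since $F_2$ is a polynomial in $k_i$ and $m_i$, the function $a$ is a Laurent polynomial.

\begin{lemma}\label{amp}
There are $d,e\in\{0,1\}$, with $e=0$ for the KP type, and a function $b$ such that
\begin{equation}\label{a}
a=(\mu_p-\mu_r)\,b(q)\left(\frac{(p-q)(q-r)}{p-r}\right)^d\left(\frac{(p+q)(q+r)}{2q(p+r)}\right)^e .
\end{equation}
If $d=1$, then $b$ is a constant multiple of $\mu'$. If $d=0$, then $\mu'(q)b(q)=V(\mu_q)$, and $b$ lies in the span of
$$
1,\ q,\ q^2\quad(KP),\qquad\quad q,\ q^3\quad(BKP),\qquad\quad q^{-1},\ q\quad(VN).
$$
\end{lemma}

\begin{proof}
At $\xi(p,r)$, both $\gamma'(p)$ and $\gamma'(r)$ are tangent to the graph of $\Omega$. Hence $\mu^2-\Omega_k-\mu\Omega_l=(\mu-\mu_p)(\mu-\mu_r)$ there. Take $\xi_1=\xi(p,q)$, $\xi_2=\xi(q+\alpha,r)$, $\xi_3=\xi(r+\beta,s)$. To first order in $\alpha$ and $\beta$,
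\begin{gather*}
\Delta_{12}=\alpha(\mu_q-\mu_p)(\mu_q-\mu_r),\qquad \Delta_{23}=\beta(\mu_r-\mu_q)(\mu_r-\mu_s),\\
\Delta_{123}=\alpha(\mu_q-\mu_p)(\mu_q-\mu_s)+\beta(\mu_r-\mu_p)(\mu_r-\mu_s),
\end{gather*}
while $\Delta_{13}\ne0$ at $\alpha=\beta=0$. Let $\alpha,\beta\to0$ along $\Delta_{123}=0$. Then $\Delta_{12}/\Delta_{23}\to-(\mu_p-\mu_r)/(\mu_q-\mu_s)$. By (Z), the two poles in \eqref{A3} cancel. For $\hat a=a/(\mu_p-\mu_r)$ this means
$$
\hat a(p,q,r)\,\hat a(p,r,s)=\hat a(q,r,s)\,\hat a(p,q,s).
$$
Fixing a generic $s$, we obtain $a=(\mu_p-\mu_r)g(p,q)g(q,r)/g(p,r)$ with a rational function $g$.

Let $h$ be an irreducible polynomial depending on both its variables, with exponent $j$ in $g$. Since $a$ has no pole along $h(p,q)=0$, we have $j\ge0$. Since it has no pole along $h(p,r)=0$, the exponent $j$ is at most the multiplicity of $h(p,r)$ in $\mu_p-\mu_r$. Hence $g=(p-q)^d(p+q)^eg_1(p)g_2(q)$, which gives \eqref{a}.

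Let $d=1$. The symmetry of $F_2$ gives $a(p,q,p)=a(q,p,q)$, that is, $\mu'(p)b(q)=\mu'(q)b(p)$.

Let $d=0$. At $k_2=0$ we have $F_2=(\Omega_u+m_2\Omega_w)(\xi_1)$, where the subscripts denote derivatives with respect to the state. Evaluating $a(p,q,q)$ and $a(p,p,q)$, we find that at $\xi(p,q)$
$$
\Omega_u+\mu_q\Omega_w=(\mu_p-\mu_q)b(q),\qquad \Omega_u+\mu_p\Omega_w=(\mu_p-\mu_q)b(p).
$$
Solve for $\Omega_u$ and $\Omega_w$, divide by $p-q$, and let $p\to q$. This gives
$$
\lambda_w(\mu_q)=b',\qquad \lambda_u(\mu_q)=\mu'b-\mu b' .
$$
So $V(\mu_q)=\mu'b$, and $b$ is a Laurent polynomial. Both $\lambda_w$ and $\lambda_u$ have degree at most two in $\mu$, and $\mu$ is a multiple of $q^i$ with $i=1,2,-2$. Hence a monomial $q^j$ can occur in $b$ only if
$$
j\in\{0,1,1+i,1+2i\}\cap\{i,1-i,1,1+i\}.
$$
This gives the three spans.
\end{proof}

\subsection{A rigidity lemma}

The next lemma is the key use of polynomiality. The fields are measured from the fixed state, and formal series are graded by the number of factors. We write $u_\alpha=D^\alpha u$, where $D=(D_x,D_y)$.

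\begin{lemma}\label{rigid}
Let $u_t=\bar F$ and $v_t=\bar G$ have the same linear symbol $\bar\Omega\ne0$, homogeneous of degree $n\ge2$. Suppose that $\bar F$ is a polynomial in $u,w$ and their derivatives, and that the nonlinear part of $\bar G$ is a formal series in the $v_\alpha$ with $|\alpha|<n$. Let $u=\cU(v)$ be $v$ plus a formal series of nonlinear differential polynomials in $v$. If $\cU$ takes the second equation to the first, then $\cU$ contains no derivatives.
\end{lemma}

\begin{proof}
The Fr\'echet derivatives satisfy $\bar F_*\circ\cU_*=D_t(\cU_*)+\cU_*\circ\bar G_*$. We express all coefficients through $u$ by inverting $\cU$. Let $H(\xi)$, $e^{S(\xi)}$ and $\bar\Omega+B(\xi)$ be the symbols of the operators $\bar F_*$, $\cU_*$ and $\bar G_*$. The composition rule for pseudodifferential operators gives
\begin{equation}\label{ric}
\sum_\alpha\frac{\partial_\xi^\alpha H}{\alpha!}\,e^{-S}D^\alpha e^S=\bar\Omega+D_tS+\sum_\alpha\frac{D^\alpha B}{\alpha!}\,e^{-S}\partial_\xi^\alpha e^S .
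\end{equation}
Write $H=\bar\Omega+\sum_{j\ge1}H_j$ and $S=\sum_{j\ge1}S_j$, where $j$ counts the factors. The first sum is finite. Each $S_j$ is a polynomial in $\xi$ and the $u_\alpha$. Below, $\deg$ is the degree in $\xi$.

In the $j$th component of \eqref{ric}, the terms containing $S_j$ have degree exactly $n-1+\deg S_j$. Indeed, their leading part comes from the operator $\bar\Omega_kD_x+\bar\Omega_lD_y$, which raises the differential order of any nonconstant polynomial by exactly one. All other terms involve only the $S_i$ with $i<j$. Note that $e^{-S}D^\alpha e^S$ is $(DS)^\alpha$ plus products of fewer than $|\alpha|$ total derivatives of $S$.

\smallskip
\noindent{\bf Case 1:} $\deg H_j<n$ for all $j$. If $\deg S_i\le0$ for $i<j$, then all the other terms have degree at most $n-1$. So $\deg S_j\le0$ by induction. Thus $\cU_*$ is a multiplication operator, as claimed.

\smallskip
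\noindent{\bf Case 2:} $\rho:=\max_j(\deg H_j-n)/j\ge0$. We show that this is impossible. If $\deg S_i\le1+\rho i$ for $i<j$, then the other terms have degree at most $n+\rho j$, and those on the right of \eqref{ric} have smaller degree. So $\deg S_j\le1+\rho j$ for all $j$.

Let $\hat S_j$ be the part of $S_j$ of degree $1+\rho j$, and let $\hat S=\sum\hat S_j$. Let $\hat H$ be $\bar\Omega$ plus the parts of the $H_j$ of degree $n+\rho j$. The leading terms of \eqref{ric} give $\hat H(\xi+D\hat S)=\bar\Omega(\xi)$. Since $\hat H\neq\bar\Omega$, we have $\hat S\ne0$. Putting $P=k\hat H$, we obtain
\begin{equation}\label{HJ}
P(K,L)=K\,\bar\Omega(k,l),\qquad K=k+D_x\hat S,\quad L=l+D_y\hat S .
\end{equation}
Here $P$ is a polynomial in $K$, $L$ and finitely many jet variables. All its terms have degree at least $n+1$ in $K,L$.

The $j$th component of \eqref{HJ} expresses $k(\bar\Omega_kD_x+\bar\Omega_lD_y)\hat S_j$ polynomially through the coefficients of $P$ and the $D\hat S_i$ with $i<j$. By induction, the differential orders of the $D\hat S_j$ do not exceed that of $P$. So $\hat S$ has a finite order $r\ge0$, and the binary form
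$$
\chi(X,Y)=\sum_{|\alpha|=r}\frac{\partial\hat S}{\partial u_\alpha}X^{\alpha_1}Y^{\alpha_2}
$$
is nonzero.

Regard \eqref{HJ} as a polynomial identity in the remaining jet variables, over the fraction field of $\C[\xi][[u_\alpha:|\alpha|\le r]]$. Then $K$ and $L$ are affine functions of the $u_\alpha$ with $|\alpha|=r+1$. Their linear parts have the same coefficients as $X\chi$ and $Y\chi$, so they are linearly independent. Hence $K$ and $L$ can be taken as two of the coordinates. The left side of \eqref{HJ} lies in the ideal $(K,L)^2$, and the right side does not. This is a contradiction.
\end{proof}

\subsection{A bound on the number of derivatives}

\begin{lemma}\label{bound}
In the case $d=0$ of Lemma~\ref{amp}, we have $\deg F_r\le n$ for all $r$.
\end{lemma}

\begin{proof}
Suppose not, and put $s=\max_{r\ge2}(\deg F_r-n)/(r-1)>0$. The maximum exists because $\deg F_r$ is bounded. Let $\bar F_r$ be the part of $F_r$ of degree $n+s(r-1)$. Only finitely many of these are nonzero. They define a nonlinear polynomial equation $u_t=\bar F$ with linear symbol $\bar\Omega$, which is a multiple of $k^3$, $k^5$ or $l^3$.

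By \eqref{rec}, $\deg U_I\le s(N-1)$. The leading parts $\bar U_I$ of this degree, some of which may be zero, satisfy the recursion $\bar\Delta_I\bar U_I=\bar A_I$ of $\bar F$. We shall prove that \emph{all $\bar U_I$ are polynomials}. They are then the symbols of a substitution $u=\cU(v)$ which takes $v_t=\bar\Omega(D)v$ to $u_t=\bar F$. Since $s>0$, every nonlinear term of $\cU$ contains derivatives. Lemma~\ref{rigid} gives $\cU(v)=v$, so $\bar F$ is linear, which is a contradiction.

\medskip
\noindent{\bf Step 1: $N=2$.} We claim that
\begin{equation}\label{split}
F_2=F^0+\Delta_{12}T,\qquad \deg F^0\le n,\qquad T\ \text{a polynomial}.
\end{equation}
It follows that $\deg T\le s$, and that $\bar U_{12}$ and $\bar F_2$ are polynomials.

For the KP and BKP types, give $k$ weight $1$ and $l$ weight $(n+1)/2$. Then $\Omega$ is homogeneous of weight $n$, and the degree of a monomial does not exceed its weight. Let $F^0$ consist of the terms of $F_2$ of weight at most $n$. By Lemma~\ref{amp}, $a$ has degree at most $n$ in $p,q,r$. So $F_2-F^0$ vanishes on the pairs $\xi(p,q),\xi(q,r)$. Now \eqref{div} gives \eqref{split}, with $T$ divisible by $k_{12}$.

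For the VN type, write $b=b_-q^{-1}+b_+q$ and put
\begin{equation}\label{F0}
\begin{aligned}
F^0={}&b_-\Big[l_{12}(m_1+m_2)+\frac e2\,l_1l_2l_{12}\Big]\\
&+b_+\Big[l_{12}(k_1l_1+k_2l_2-4)+k_{12}(m_1+m_2)-\frac e2\,\frac{k_1k_2l_{12}^2}{k_{12}}\Big].
\end{aligned}
\end{equation}
Substituting $k_1=p-q$, $k_2=q-r$, $m_1=-1/(pq)$, $m_2=-1/(qr)$ gives \eqref{a}. Applying \eqref{div} to $k_{12}(F_2-F^0)$ gives \eqref{split}.

\medskip
\noindent{\bf Step 2: all $\bar F_N$ are polynomials.} Let $N\ge3$, and assume the claim for smaller $N$. Choose generic $\xi_1^\circ=(0,l_1^\circ)$ and $\xi_2^\circ,\dots,\xi_N^\circ$. Put $\xi_1=(\kappa\tau^{2-n},\tau l_1^\circ)$ and $\xi_i=\tau\xi_i^\circ$ for $i\ge2$. As $\tau\to\infty$, for $|J|\geq2$,
$$
\tau^{-n}\Delta_J\to\bar\Delta_J(\xi^\circ)+(l_1^\circ)^2/\kappa\quad(1\in J),\qquad \tau^{-n}\Delta_J\to\bar\Delta_J(\xi^\circ)\quad(1\notin J).
$$
Since $\bar\Delta_I(\xi^\circ)\ne0$, the equation $\Delta_I=0$ has a solution $\kappa(\tau)$ with a finite nonzero limit. For $J\ne I$ the above limits are then $\bar\Delta_J-\bar\Delta_I$ or $\bar\Delta_J$, and they are nonzero.

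Iterating \eqref{rec} writes $A_I$ as a sum over rooted trees, with a factor $F_r$ at each vertex and a factor $1/\Delta_J$ on each inner edge. In each tree, exactly one factor $F_r$ has $\xi_1$ as an argument. Multiply $A_I=0$ by $k_1\tau^{-n-1-s(N-1)}$ and let $\tau\to\infty$. That factor contributes $(k_1\bar F_r)|_{k_1=0}$, which is zero for $r<N$, and the other rescaled factors have finite limits. We conclude that $(k_1\bar F_N)|_{k_1=0}=0$. By symmetry, $\bar F_N$ is a polynomial.

\medskip
\noindent{\bf Step 3: $N=3$.} On $\Delta_{123}=0$, formula \eqref{split} gives $F_2(\xi_{12},\xi_3)=F^0(\xi_{12},\xi_3)-\Delta_{12}T(\xi_{12},\xi_3)$. So (Z) takes the form
\begin{equation}\label{C}
C+\sum_{\rm cyc}\frac{F^0(\xi_{12},\xi_3)F^0(\xi_1,\xi_2)}{\Delta_{12}}=0\qquad\text{on }R_{123}=0,
\end{equation}
where
$$
C=F_3+\sum_{\rm cyc}\big[F_2(\xi_{12},\xi_3)T(\xi_1,\xi_2)-T(\xi_{12},\xi_3)F^0(\xi_1,\xi_2)\big].
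$$
The only denominators of $C$ are the $k_J$. Its degree is at most $n+2s$. Its part of this degree is $\bar A_{123}$, which is a polynomial by Steps 1 and 2. We must show that $\bar\Delta_{123}$ divides $\bar A_{123}$.

For the KP and BKP types, $k_1k_2k_3C$ is a polynomial, because $k_{12}$ divides $T$. The hypersurface $R_{123}=0$ is weighted homogeneous, and the sum in \eqref{C} has only weights at most $n$. So the part of $C$ of weight greater than $n$ vanishes on the hypersurface. By \eqref{div}, it is $\Delta_{123}$ times a polynomial. The rest of $C$ has degree at most $n$, and the claim follows.

For the VN type, $\bar\Delta_{123}=l_{12}l_{13}l_{23}$ and $\bar\Delta_{12}=l_1l_2l_{12}$, and each $\Delta_J-\bar\Delta_J$ has degree one. Take $\xi^\circ$ generic subject to $l_1^\circ+l_2^\circ=0$. Put $\xi_i=\tau\xi_i^\circ$, and then add $\kappa/\tau$ to $l_2$. The equation $\Delta_{123}=0$ has a solution $\kappa(\tau)$ with a finite limit as $\tau\to\infty$. Along it,
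$$
\frac{\Delta_{12}}{\tau}\to\frac{l_1^2l_3^2}{l_3^2-l_1^2}\Big(\frac1{k_1}+\frac1{k_2}+\frac1{k_3}-\frac1{k_{123}}\Big)\Big|_{\xi^\circ}\ne0,
$$
while $\Delta_{13}$ and $\Delta_{23}$ grow like $\tau^3$. Since $l_{12}=O(1/\tau)$, formula \eqref{F0} gives $F^0(\xi_1,\xi_2)=O(\tau)$. All other values of $F^0$ in \eqref{C} are $O(\tau^3)$. Hence $C=O(\tau^3)$, and so $\bar A_{123}(\xi^\circ)=0$. Thus $l_{12}$ divides $\bar A_{123}$, and by symmetry so does $\bar\Delta_{123}$.

\medskip
\noindent{\bf Step 4: $N\ge4$.} By induction and Step 2, $\bar\Delta_I\bar U_I$ is a polynomial. The form $\bar\Delta_I$ is a multiple of $\sum x_i^n-(\sum x_i)^n$, where $x$ stands for $k$ or $l$. It is irreducible, by the argument of \cite{Beu,SW}: the singular points of its projective hypersurface satisfy $x_1^{n-1}=\dots=x_N^{n-1}$, so they are isolated, whereas two components would meet in dimension at least $N-3\geq1$.

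On the other hand, by (Z) and induction, the denominator of $U_I$ divides a product of the $k_J$ and the $R_{ij}$. So every irreducible factor of the denominator of $\bar U_I$ is linear or involves only two of the $\xi_i$. None of these is $\bar\Delta_I$. Hence $\bar U_I$ is a polynomial.
\end{proof}

\subsection{Classification of equations}

We use the fact, proved in Sect.~3, that the equations of Theorem~\ref{old} satisfy (Z). Suppose that $F$ and $G$ satisfy (Z) and have the same $\Omega$, and that $F_2=G_2$ on an open piece of $R_{12}=0$. If $F_r=G_r$ for all $r<N$, then the two functions $A_I$ differ by $F_N-G_N$. So \eqref{div} gives
\begin{equation}\label{diff}
F_N-G_N=k_I\Delta_IP_N,\qquad P_N\ \text{a symmetric polynomial}.
\end{equation}
In particular, the first nonzero difference $F_N-G_N$ has degree greater than $n$.

\medskip
\noindent{\bf Case 1: $a\not\equiv0$ and $d=0$.} Here $V\ne0$. By Lemma~\ref{bound} and \eqref{diff}, the equation is \emph{uniquely determined} by the type of $\Omega$, the function $b$ and the number $e$.

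For the VN type, the combination $e=1$, $b_+\ne0$ does not occur. Indeed, $\deg F_2\le3$ makes $T$ constant in \eqref{split}. The residue of $F_2$ at $k_{12}=0$ would then be $-l_{12}^2(\frac12b_+k_1k_2+T)\ne0$, whereas $F_2$ has no pole there.

Scalings replace $b(q)$ by $c_1b(c_2q)$. For the KP type, shears also shift $q$. This leaves the fourteen possibilities in the table below. The last two columns list equations from Theorem~\ref{old} and their polynomials $V$. Here $\hat m$ is the value of $m$ after the shear which normalises $\Omega$.
$$
\begin{array}{l|l|l|l|l}
\text{type}&b&e&\text{equation}&V\\ \hline
KP&1&0&KP&1\\
&q&0&mKP,\ Gardner&\beta m-\beta^2u+\delta\\
&q^2&0&HD\ (\delta=0)&-m^2\\
&q^2-1&0&HD\ (\delta\ne0)&-m^2-3\delta u^{-4}\\ \hline
BKP&q&0,1&BKP,\ CKP&10\hat m,\quad \hat m=m+u\\
&q^3&0,1&HD_5,\ E_4\ (\delta=0)&10m^2\\
&q^3-q&0,1&E_3,\ E_4\ (\delta\ne0)&10\hat m(\hat m+3\delta u^{-3}),\quad\hat m=m-\delta u^{-3}\\ \hline
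VN&q^{-1}&0,1&VN,\ mVN&2m^2\\
&q&0&E_1&-2\beta\hat m,\quad\hat m=m-\beta u\\
&q-q^{-1}&0&E_2&2\hat m(\hat m-\beta u),\quad\hat m=m-\beta u
\end{array}
$$
These equations have $V\ne0$, hence $a(p,q,q)\not\equiv0$, so they belong to Case 1. The relation $V=\mu'b$ places them in the rows shown. The two equations in a row with $e=0,1$ are distinct and have the same $\Omega$ and $b$. By uniqueness, they realise both values of $e$. So every possibility is realised, and $F$ is affinely equivalent to an equation from Theorem~\ref{old}.

\medskip
\noindent{\bf Case 2: $F_2$ vanishes on $R_{12}=0$, or $d=1$.} We compare $F$ with a model $G$. If $F_2$ vanishes on $R_{12}=0$, let $G$ be the linear part of $F$, whose order $n$ is now arbitrary.

If $d=1$, Lemma~\ref{amp} leaves five amplitudes up to a constant factor. To realise them, substitute $u\to u_x$ in KP, BKP and CKP, and $u\to1+u_y$ in VN and mVN. This gives the four equations of Theorem~\ref{main}(b), together with the non-polynomial equation
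\begin{equation}\label{pm}
u_t=(1+u_y)w_y+u_{yyy}-\frac34\,\frac{u_{yy}^2}{1+u_y}.
\end{equation}
The substitutions multiply $U_I$ by $k_1\cdots k_N/k_I$ or by $l_1\cdots l_N/l_I$, so they preserve (Z). They multiply $a$ by $k_1k_2/k_{12}$ or by $l_1l_2/l_{12}=-q^{-2}k_1k_2/k_{12}$. So they change $d$ from $0$ to $1$ and preserve $e$. After scaling, one of these five equations has the same $\Omega$ and $a$ as $F$. Call it $G$.

Suppose that $F\ne G$. Let $P_N$ be as in \eqref{diff}, viewed as a differential polynomial. The substitution $u=v+D_xP_N(v)$ changes $w$ by $D_yP_N(v)$. It takes $F$ to a formal series with the same nonlocality, which agrees with $G$ in all terms with at most $N$ factors. It also preserves (Z), since it changes each $U_J$ by a polynomial in the $\xi_i$ and the earlier coefficients. Iterating, we obtain a formal series $u=\cU(v)$ of differential polynomials which takes $v_t=G$ to $u_t=F$.

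Let $s$ be the maximum of the numbers $(\deg F_r-n)/(r-1)$ and $(\deg G_r-n)/(r-1)$ over $r\ge2$. The latter numbers all equal $1$ for \eqref{pm}, and are negative for the other models. By \eqref{diff} one of the numbers is positive, so the maximum exists and $s>0$. The symbols of $\cU$ satisfy
$$
\Delta_I\cU_I=\sum F_r(\xi_{J_1},\dots,\xi_{J_r})\,\cU_{J_1}\cdots\cU_{J_r}-\sum_{J\subseteq I,\ |J|\ge2}G_{|J|}\big((\xi_i)_{i\in J}\big)\;\cU\big(\xi_J,(\xi_i)_{i\notin J}\big),
$$
with the first sum as in \eqref{rec}. By induction, $\deg\cU_I\le s(N-1)$.

Take the leading parts $\bar F$, $\bar G$, $\bar\cU$ as in Sect.~2.6. Then $\bar\cU$ takes $v_t=\bar G$ to $u_t=\bar F$, and Lemma~\ref{rigid} applies. It gives $\bar\cU(v)=v$, so $\bar F=\bar G$. If $G$ is \eqref{pm} and $s=1$, then $\bar G$ consists of the last two terms of \eqref{pm}. This is not a polynomial, whereas $\bar F$ is. In all other cases $\bar G$ is linear, whereas $\bar F$ is not. Both are contradictions.

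Hence $F=G$. Since $F$ is polynomial in the derivatives, $G$ is not \eqref{pm}. So $F$ is linear or one of the four potential equations, and its dispersionless limit is linear. Thus Cases 1 and 2 give parts (a) and (b) of Theorem~\ref{main}. \qed

\section{Lax pairs}

Condition (L) means that there are operators $\cL,\cA,\mathcal M$ such that $\cL_t+[\cL,\cA]=\mathcal M\cL$ on solutions of \eqref{eq}. These are scalar differential operators in $D_x,D_y$, whose coefficients are differential polynomials in $u,w$. We require that $\cL$ is free of $w$, and that at a regular state:
\begin{itemize}
\item the symbol $\cL_0(P)$, $P\in\C^2$, is irreducible of degree at least two;
\item $\partial_u\cL_0$ does not vanish identically on the curve $\Gamma=\{\cL_0=0\}$.
\end{itemize}
Every equation of Theorem~\ref{old} has such a Lax pair $\cL\Psi=0$, $\Psi_t=\cA\Psi$. These pairs are collected in \cite[Sect.~3]{NF}; see also \cite{KD,FMN}. In each of them, $\Gamma$ is a parabola, a hyperbola or the graph of a cubic polynomial, and it varies with $u$. The following lemma uses only Sect.~2.1.

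\begin{lemma}
{\rm(L)} implies {\rm(Z)}.
\end{lemma}

\begin{proof}
Insert the multi-wave solution into $\cL$ and $\cA$. For $P\in\Gamma$, the equation $\cL\Psi=0$ has a unique solution
$$
\Psi=\exp\big(P_1x+P_2y+\cA_0(P)t\big)\Big(1+\sum\Psi_Jz_J\Big),
$$
where $\cA_0$ is the symbol of $\cA$ at the constant state. The function $\Psi_t-\cA\Psi$ is also annihilated by $\cL$. It has no term free of the $z_i$, so it vanishes. The coefficients of $z_I$ in the two linear equations are
$$
\cL_0(P+\xi_I)\Psi_I+c(P,\xi_I)U_I=X_I,\qquad
\Big(\cA_0(P)+\sum_{i\in I}\Omega(\xi_i)-\cA_0(P+\xi_I)\Big)\Psi_I=Y_I .
$$
Here $X_I$ is a polynomial in the $U_J$ and $\Psi_J$ with $J\ne I$, and $Y_I$ is a polynomial in these and $U_I$. Their coefficients have only the $k_J$ as denominators. The function $c$ is a polynomial with $c(P,0)=\partial_u\cL_0(P)$.

Restrict to the irreducible variety where $P+\xi_I\in\Gamma$. On it $c\not\equiv0$. Since $\Gamma$ is not a line, $\xi_I$ is generic there, and $P$ is locally a holomorphic function of $\xi_I$.

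For $N=1$ we have $X_I=0$, so $\Psi_I$ has a pole along this variety. The second equation then gives $\cA_0(P+\xi)-\cA_0(P)=\Omega(\xi)$. For $N\ge3$ the bracket in the second equation is therefore $\Delta_I\not\equiv0$. So $\Psi_I$ is generically finite, and the first equation gives $U_I=X_I/c$.

The denominators of this expression are $c$, the $k_J$, and the $R_J$ and $\cL_0(P+\xi_J)$ with $J\ne I$. By \eqref{k1}, the irreducible polynomial $R_I$ is not a function of $\xi_J$ and $\xi_I$ alone. So the pair $(\xi_J,\xi_I)$ is generic on $R_I=0$, and none of these denominators vanishes identically there. This is (Z).
\end{proof}

\end{document}
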